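# Exact pole-free sectors for Painlevé II: Novokshenov's conjecture and the zeros of Airy Wronskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novokshenov conjectured that when a 2- or 3-truncated Painlevé transcendent has no poles near infinity in a critical sector, it has no poles in that sector at all. We prove the conjecture for the homogeneous second Painlevé equation. For the equation with a real parameter $\alpha$, we obtain exact pole-free sectors for the increasing tritronquée solutions (all $\alpha$), the generalized Hastings–McLeod solutions (all $\alpha\ge0$) and the decreasing tritronquée solutions ($|\alpha|<1$). In particular, for every $n$, all zeros of the $n$-th Airy tau function lie in $|\arg x|<\pi/3$. The proofs use no numerical estimates.

## 1. Introduction

Consider
$$q''=2q^3+xq+\alpha,\qquad \alpha\in\mathbb R. \tag{1}$$
Every solution is meromorphic, with simple poles of residue $\pm1$. Put $\omega=e^{2\pi i/3}$. If $q$ solves (1), so do $\omega q(\omega x)$ and $\overline{q(\bar x)}$, while $-q$ solves (1) with parameter $-\alpha$. The critical rays and sectors are
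$$\Gamma_k=\{\arg x=k\pi/3\},\qquad \Xi_k=\{k\pi/3<\arg x<(k+1)\pi/3\}.$$
Closed sectors contain the origin, and open sectors do not.

A solution is *truncated along* $\Gamma_k$ if it has finitely many poles in some open sector containing $\Gamma_k$. Novokshenov [N2] made the following conjecture, quoted here in the form of [HXZ, Conjecture 1.1].

> If a solution truncated along two or three critical rays has no poles near infinity in $\Xi_k$, then it has no poles in $\Xi_k$.

### Previous results

For Painlevé I the corresponding statement is Dubrovin's conjecture, proved by Costin, Huang and Tanveer [CHT]. For (1), to my knowledge, it has been proved for only one non-classical solution: the Hastings–McLeod solution with $\alpha=0$. Bertola [Be] treated $|\arg x|\le\pi/3$, and Huang, Xu and Zhang [HXZ] treated $|\arg(-x)|\le\pi/3$. The proofs in [CHT, HXZ] use explicit numerical approximations of the individual solution.

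For families of solutions, the known results are asymptotic or confined to a line. They concern large $|x|$ [IK, FIKN], large $\alpha$ [SB], or the real axis [CKV, Mi].

The same is true of the Airy solutions
$$q_n=\Big(\log\frac{\tau_{n-1}}{\tau_n}\Big)',\qquad \tau_n(x)=\det\Big(\frac{d^{j+k}}{dx^{j+k}}\operatorname{Ai}(-2^{-1/3}x)\Big)_{j,k=0}^{n-1},\qquad \alpha=n-\tfrac12 .$$
Deaño [De], answering a question of Clarkson [Cl], proved that $q_n\sim-\sqrt{-x/2}$ in $|\arg(-x)|<\pi$. This excludes poles for large $|x|$, with no uniformity in $n$. Barhoumi, Bleher, Deaño and Yattselev [BBDY] found the pole-free regions as $n\to\infty$.

### New results

For each $\alpha$ there is a unique solution $T_\alpha$ of (1) with
$$T_\alpha(x)\sim\sqrt{-x/2}\qquad\text{in closed subsectors of } 2\pi/3<\arg x<2\pi ,$$
where the root is positive for $x<0$. See [FIKN, Ch. 11] and [Mi, §1]. All six *increasing tritronquée* solutions arise from the $T_{\pm\alpha}$ by the symmetries above.

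**Theorem 1 (increasing tritronquée solutions).**

- (a) If $|\alpha|<\frac12$, all poles of $T_\alpha$ lie in $0<\arg x<2\pi/3$.
- (b) If $\alpha>\frac12$, all poles lie in $0<\arg x<\pi$, and infinitely many lie in $\Xi_2$.
- (c) If $\alpha<-\frac12$, all poles lie in $-\pi/3<\arg x<2\pi/3$, and infinitely many lie in $\Xi_5$.

The solutions $T_{-1/2}$ and $T_{1/2}$ are, up to sign, logarithmic derivatives of Airy functions. Their poles lie on $\Gamma_0$ and $\Gamma_2$ respectively. So for every real $\alpha$, each of $\Xi_2,\dots,\Xi_5$ contains either no poles of $T_\alpha$ or infinitely many, as the conjecture predicts.

**Theorem 2 (generalized Hastings–McLeod solutions).** Suppose that $q\sim-\sqrt{-x/2}$ as $x\to-\infty$ and $q=O(1/x)$ as $x\to+\infty$.

- (a) If $\alpha>-\frac12$, then $q$ has no poles in $|\arg x|\le\pi/3$.
- (b) If $\alpha\ge0$, then $q$ has no poles in $|\arg(-x)|\le\pi/3$.

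**Theorem 3 (decreasing tritronquée solutions).** If $|\alpha|<1$ and $q=O(1/x)$ along $\Gamma_0$ and $\Gamma_2$, then all poles of $q$ lie in $\pi<\arg x<5\pi/3$.

**Corollary 4.** For $\alpha=0$, Novokshenov's conjecture holds for every solution of (1) truncated along at least two critical rays.

**Corollary 5.** For every $n\ge1$, all zeros of $\tau_n$, and hence all poles of $q_n$, lie in $|\arg x|<\pi/3$.

Equivalently, the orthogonal polynomials for the cubic weight $e^{s^3/3-ts}$ on the Airy contour exist in every degree whenever $|\arg t|\le2\pi/3$. The limiting pole region in [BBDY] has its corners on $\arg x=\pm\pi/3$, so one does not expect a smaller angle to work for all $n$.

Some restriction on $\alpha$ is necessary in Theorems 2 and 3. Theorem 3 fails for $\alpha=\pm1$, where $q=\mp1/x$. For $\alpha<-\frac12$, the solutions of Hastings–McLeod type have real poles [DH]. I do not decide Theorem 2(b) for $-\frac12<\alpha<0$.

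Section 7 adds a short new proof of Dubrovin's conjecture. It also proves the monotonicity conjectures of [Cl, CLV] for the Airy solutions.

### Method

There are two arguments.

The first attaches an anharmonic oscillator to each pole, an idea used by Masoero [Ma] and Novokshenov [N1] for WKB asymptotics. Two truncations make the same number an eigenvalue of two boundary problems. We separate the two spectra exactly, by Green's identity on well-chosen lines.

The second constructs $T_\alpha$ from a self-consistent (Dyson) equation for the Green function of the Airy operator. The idea of solving such an equation by a positivity-preserving iteration comes from random matrix theory [HRS].

We use the following asymptotic facts [St, Proposition 4.1, Theorem 5.1 and §5.2].

**Fact A.** Let a transcendental solution of (1) have finitely many poles in an open sector. Then on closed subsectors either
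$$\text{(I)}\quad q=\pm\sqrt{-x/2}+\frac{\alpha}{2x}+O(|x|^{-5/2})\qquad\text{or}\qquad \text{(D)}\quad q=-\frac\alpha x+O(x^{-4}).$$
If (I) holds on one ray of the sector $|\arg x-k\pi/3|<\pi/3$ with $k$ odd, it holds on all closed subsectors of that sector. The same is true of (D) with $k$ even.

## 2. From a pole to an eigenvalue problem

We start with a standard WKB lemma.

**Lemma 6.** Let $Q$ be continuous and $w$ be $C^1$ on $[0,\infty)$, with
$$\operatorname{Re}w\ge|w|/3\ge1,\qquad |Q-w^2|+|w'|\le|w|^2/36.$$
Then $\psi''=Q\psi$ has a solution with $\psi(0)=1$ and $|\psi'/\psi+w|\le|w|/6$. Every polynomially bounded solution is a multiple of it. If $Q$ and $w$ depend holomorphically on a parameter, so does $\psi$.

*Proof.* Put $\psi'/\psi=-w(1+h)$. Then
$$h'=w\big[2h+h^2-(Q/w^2-1)-(1+h)w'/w^2\big],$$
so $\operatorname{Re}(\bar hh')>0$ on $|h|=1/6$. The solution with $h(L)=0$ therefore satisfies $|h|\le1/6$ on $[0,L]$. A subsequential limit as $L\to\infty$ gives $\psi$.

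Replacing $w$ by $-w$ and integrating forwards gives an exponentially growing solution. This proves uniqueness, and hence convergence of the whole family. Vitali's theorem gives holomorphy. ∎

Our oscillator is
$$(\lambda\partial_\lambda)^2\phi=\big(4\lambda^3-2a\lambda^2+E\lambda+\tfrac14\nu^2\big)\phi,\qquad \nu\in\mathbb R. \tag{2}$$
A nonzero solution is *recessive* on the ray $\arg\lambda=2\pi j/3$ if it is bounded there as $\lambda\to\infty$. By the classical theory of irregular singular points, it then has the form $\exp(\pm\frac43\lambda^{3/2}+O(|\lambda|^{1/2}))$ in closed subsectors of $|\arg\lambda-2\pi j/3|<\pi$. It decays, together with its derivatives, in $|\arg\lambda-2\pi j/3|<\pi/3$.

Consider two properties of (2).

- **S($\mu$)**, where $\mu=\pm\nu$: some solution $\lambda^{\mu/2}u(\lambda)$, with $u$ entire, is recessive on $\arg\lambda=0$.
- **L**: some solution on $|\arg\lambda|<\pi$ is recessive on both rays $\arg\lambda=\pm2\pi/3$.

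Both properties are preserved by $(a,E)\mapsto(\bar a,\bar E)$.

**Proposition 7.** Let $a$ be a pole of residue $\varepsilon$ of a solution $q$, and put $\nu=\alpha-\varepsilon/2$. One can attach to this pole a number $E$ with the following properties.

1. If $q\sim\mp\sqrt{-x/2}$ as $x\to-\infty$, then S($\pm\nu$) holds.
2. If $q=O(1/x)$ as $x\to+\infty$, then L holds.
3. Replacing $q(x)$ by $\omega q(\omega x)$ replaces $(a,E,\nu)$ by $(\omega^{-1}a,\omega E,\nu)$.

*Proof.* Passing to $-q$ if necessary, assume $\varepsilon=-1$, so that $\nu=\alpha+\frac12$.

*The Lax pair.* Put $U=q'+q^2$ and $p=U+x/2$. Then
$$p'=2pq+\nu,\qquad 2pp''-p'^2-4Up^2=-\nu^2,\qquad p'''=4Up'+2U'p. \tag{3}$$
With $A=p/\lambda-2$, consider the standard pair
$$\psi_{xx}=(\lambda+U)\psi,\qquad D\psi:=\psi_\lambda-A\psi_x+\tfrac12A_x\psi=0. \tag{4}$$
By (3), $-\frac12A_{xxx}+2(\lambda+U)A_x+U'A=1$. This identity says that $D$ maps $\lambda$-holomorphic families of solutions of the first equation to solutions of that equation.

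Let $\Psi$ solve both equations. Differentiating the second in $\lambda$ and using (3) gives
$$(\lambda\partial_\lambda)^2\Psi+2\lambda\Psi_x=\big(4\lambda^3-2x\lambda^2+K\lambda+\tfrac14\nu^2\big)\Psi,\qquad K=p''+p^2-4pU. \tag{5}$$
Also $K'=p$.

*The residue at $a$.* With $s=x-a$,
$$q=-\frac1s+\frac{as}6-\frac{(\alpha-1)s^2}4+O(s^3),\qquad U=\frac2{s^2}-\frac a6+O(s^2),\qquad K=-\frac2s+E+O(s).$$
The last formula defines $E$. Under the rotation, $K(x)$ becomes $\omega K(\omega x)$, which proves statement 3.

By the Frobenius method, $\Psi$ is meromorphic at $a$, and $\Psi=\phi(\lambda)/s+O(s)$. Taking residues in (5) gives (2).

If $\phi\equiv0$, then $\Psi=c(\lambda)s^2+O(s^3)$, and $D\Psi$ has residue $-6c/\lambda$. Hence $c=0$ and $\Psi\equiv0$. So a nonzero $\Psi$ gives a nonzero $\phi$.

For a fixed regular point $x_0$, Gronwall's inequality along a path from $x_0$ to a small circle about $a$ gives
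$$|\phi(\lambda)|\le Ce^{C|\lambda|^{1/2}}\big(|\Psi(x_0,\lambda)|+|\Psi_x(x_0,\lambda)|\big). \tag{6}$$

*Statement 1.* Equation (1) gives $q''=o(|x|^{3/2})$. Taylor's formula on intervals of length $|x|^{-1/2}$ then gives $q'=o(|x|)$. Hence $U\sim-x/2$.

Take $x_0$ large and negative. Apply Lemma 6 on $(-\infty,x_0]$, in the variable $x_0-x$, with $w=\sqrt{\lambda-x/2}$ and $\operatorname{Re}\lambda>-1$. We obtain a decaying solution $\psi(x,\lambda)$ with $\psi(x_0,\lambda)=1$.

By Cauchy's estimate $\psi_\lambda$ also decays exponentially. Thus $D\psi$ decays, and so it is a multiple of $\psi$. It follows that $\Psi=N(\lambda)\psi$ solves (4) when
$$N'/N=\big(A\psi_x-\tfrac12A_x\big)\big|_{x=x_0}. \tag{7}$$
As $\lambda\to+\infty$, the right side is $-2\sqrt\lambda\,(1+h)+O(1)$ with $|h|\le1/6$. By (6), $\phi$ is recessive on $\arg\lambda=0$.

Let $\kappa$ be the residue of (7) at $\lambda=0$. Then $\lambda^{-\kappa}\phi$ is holomorphic at $0$, and hence entire by (2). The number $\kappa$ is the eigenvalue of $B=p\,\partial_x-\frac12p'$ on $\psi(\cdot,0)$.

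The operator $B$ acts with trace zero on the solutions of $\psi''=U\psi$. By (3), it has the eigenvector $e^{\int q}$ with eigenvalue $-\nu/2$. If $q\sim+\sqrt{-x/2}$, this eigenvector decays at $-\infty$, so $\kappa=-\nu/2$. If $q\sim-\sqrt{-x/2}$, it grows and is independent of $\psi$, so $\kappa=\nu/2$.

*Statement 2.* Now $q''$, $q'$ and $U$ are bounded on some $[x_0,\infty)$. Apply Lemma 6 with $w=\sqrt\lambda$, for $|\arg\lambda|<3\pi/4$ and $|\lambda|$ large, and define $N$ by (7). This time $N'/N=2\sqrt\lambda\,(1+h)+O(1)$. On $\lambda=\rho\omega^{\pm1}$ we have $\sqrt\lambda\,d\lambda=-\sqrt\rho\,d\rho$. By (6), $\phi$ is recessive on both rays. ∎

## 3. Inequalities for the two spectra

Write $C(v,w)=\{rv+r'w:\ r,r'>0\}$. The substitution $\phi=\lambda^{\mu/2}u$, with $\mu=\pm\nu$, turns (2) into
$$\lambda u''+(1+\mu)u'=(4\lambda^2-2a\lambda+E)u. \tag{8}$$

**Lemma 8.** Assume S($\mu$) with $\mu>-1$.

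1. $-E\in C(1,-a)$.
2. If $a$ is real, then $E$ is real and $E<a^2/4$.
3. Suppose $a=2(c-b^2)$, where $b=|b|e^{i\beta}$, $c=|c|e^{-i\beta}$ and $0<\beta\le\pi/3$. Then $\operatorname{Im}\big(e^{-i\beta}(E-c^2)\big)\ge0$.

*Proof.* Let $0\le\beta<\pi/3$. On the ray $\lambda=\rho e^{-i\beta}$, multiply (8) by $\rho^\mu\bar u$ and integrate. There are no boundary terms, because $\mu>-1$. We get
$$-E=ke^{i\beta}+\big\langle4e^{-2i\beta}\rho^2-2ae^{-i\beta}\rho\big\rangle,\qquad k>0,$$
where $\langle\cdot\rangle$ is the average with weight $\rho^\mu|u|^2$. The case $\beta=0$ gives statements 1 and 2.

For $0<\beta<\pi/3$ and any $a$,
$$\operatorname{Im}(e^{-i\beta}E)=\big\langle4\rho^2\sin3\beta+2\rho\operatorname{Im}(ae^{-2i\beta})\big\rangle\ge-\frac{\big(\operatorname{Im}(ae^{-2i\beta})\big)^2}{4\sin3\beta}. \tag{9}$$
Under the hypothesis of statement 3, the right side equals $-|c|^2\sin3\beta=\operatorname{Im}(e^{-i\beta}c^2)$.

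In the endpoint case $\beta=\pi/3$, both $ae^{-2\pi i/3}$ and $e^{-i\pi/3}c^2$ are real. Let the angle in (9) increase to $\pi/3$. The right side tends to $0$, which gives the claim. ∎

The next lemma uses a Fourier transform of the kind introduced by Buslaev and Grecchi [BG].

**Lemma 9.** Assume L. Then
$$-y''+\big((z^2+a/2)^2+2\nu z\big)y=Ey \tag{10}$$
has a nonzero solution that decays in both sectors $|\arg(\pm z)|<\pi/6$. If $|\nu|<\frac32$, then $E-a^2/4\in C(1,a)$.

*Proof.* Let $\phi$ be the solution in L. The function $g=\lambda^{\nu/2}\phi$ solves (8) with $\mu=-\nu$. For $\operatorname{Re}\lambda\ge1$ it satisfies
$$|g|\le\exp\big(\tfrac43\operatorname{Re}\lambda^{3/2}+C|\lambda|^{1/2}\big).$$
Hence
$$f(z)=\int_{\operatorname{Re}\lambda=\ell}e^{2\lambda z}g(\lambda)\,d\lambda$$
is entire and independent of $\ell\ge1$. It is nonzero by injectivity of the Fourier transform. Integration by parts gives
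$$f''-(2z^2+a)f'-2(1+\nu)zf+Ef=0,$$
so $y=e^{-z^3/3-az/2}f$ solves (10).

Taking $\ell=1$ shows that $y\to0$ as $z\to+\infty$. As $z\to-\infty$, take $\ell=z^2$. For real $t$, the function $\operatorname{Re}(1+it)^{3/2}$ is at most $1$ and is asymptotic to $-|t|^{3/2}/\sqrt2$. Therefore $|f|\le\exp(-\frac23|z|^3+o(|z|^3))$, and again $y\to0$. So $y$ is the recessive solution in both Stokes sectors.

Normalize $y$ in $L^2(\mathbb R)$. Then
$$E-\tfrac14a^2=J_\nu+a\int z^2|y|^2,\qquad J_\nu=\int |y'|^2+(z^4+2\nu z)|y|^2 .$$
It remains to show $J_\nu>0$. Put
$$y_0=-\operatorname{Ai}'(\zeta^2)-\zeta\operatorname{Ai}(\zeta^2),\qquad \zeta=2^{-1/3}z.$$
Then $dy_0/d\zeta=2\zeta^2y_0-\operatorname{Ai}(\zeta^2)$, and hence $d^2y_0/dz^2=(z^4+3z)y_0$. The function $e^{-2\zeta^3/3}y_0$ decreases strictly to $0$ on $\mathbb R$, so $y_0>0$.

The existence of a positive solution makes the quadratic form $J_{3/2}$ nonnegative. By reflection, so is $J_{-3/2}$. Since $J_0>0$ and the form is affine in $\nu$, we get $J_\nu>0$ for $|\nu|<\frac32$. ∎

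### Proof of Theorem 1(a) and Theorem 3

Suppose that $\Lambda\in C(1,w)$ and $\omega\Lambda\in C(1,\omega^{-1}w)$. Eliminating $\Lambda$ gives positive numbers $r_j$ with
$$-w=\frac{r_1+r_3e^{i\pi/3}}{r_2+r_4e^{-i\pi/3}}.$$
Hence
$$w\ne0,\qquad 0<\arg(-w)<2\pi/3. \tag{11}$$

In Theorem 1(a), every pole has $|\nu|<1$. Proposition 7(1) applies to both $T_\alpha(x)$ and $\omega T_\alpha(\omega x)$. By Lemma 8(1) and Proposition 7(3), we may take $(w,\Lambda)=(-a,-E)$.

In Theorem 3, every pole has $|\nu|<\frac32$. Proposition 7(2) applies to both $q(x)$ and $\omega q(\omega x)$. By Lemma 9, we may take $(w,\Lambda)=(a,E-a^2/4)$.

In each case (11) is the assertion. ∎

## 4. Proof of Theorem 2

Let $a$ be a pole in one of the stated sectors. By Proposition 7, both S($\nu$) and L hold, where $\nu=\alpha\pm\frac12>-1$. In part (b) we also have $\nu\ge-\frac12$. After conjugating, assume $\operatorname{Im}a\le0$. We derive a contradiction in each of three cases.

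### Case 1: $\nu>0$

The lines of integration are determined by a critical point of the potential in (10).

*Choice of the critical point.* We claim that
$$a=2(c-b^2),\qquad c=\frac{\nu}{2b},\qquad b=re^{i\beta},\quad r>0,$$
where one of the following holds:

- (i) $0\le\beta<\pi/6$;
- (ii) $0<\beta\le\pi/3$ and $|c|\cos\beta\ge r^2$.

The equation for $b$ is $2b^3+ab-\nu=0$. It has a root with $\arg b=\pm\pi/3$ only if $a\neq0$ and $\arg a=\mp\pi/3$. If $\arg a\ne-\pi/3$, follow the positive root from $a=0$ along the segment $[0,a]$. This gives a root with $|\beta|<\pi/3$. Since
$$a=2|c|e^{-i\beta}+2r^2e^{i(2\beta-\pi)}$$
and $\operatorname{Im}a\le0$, we have $\beta\ge0$. The same formula shows that $\beta\ge\pi/6$ forces $-2\pi/3<\arg a<-\pi/6$. So (i) holds if $a$ is real or $|\arg(-a)|\le\pi/3$.

If $-\pi/3<\arg a<0$, then $\beta>0$ and
$$0<\operatorname{Im}(e^{i\pi/3}a)=2\sin(\tfrac\pi3-\beta)\big[|c|-2r^2\cos(\tfrac\pi3-\beta)\big].$$
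Hence $|c|\cos\beta\ge r^2\big(\frac12+\cos(\frac\pi3-2\beta)\big)\ge r^2$, which is (ii). Taking limits of roots gives (ii) for $\arg a=-\pi/3$ as well. This proves the claim.

Put $E_*=c^2-2\nu b$ and $\Delta=e^{-i\beta}(E-E_*)$. Both potentials have a double zero at $E=E_*$:
$$4\lambda^3-2a\lambda^2+E_*\lambda+\tfrac14\nu^2=(2\lambda-c)^2(\lambda+b^2),$$
$$(z^2+a/2)^2+2\nu z-E_*=(z+b)^2\big((z-b)^2+2c\big).$$
Below, the solution $y$ of Lemma 9 is normalized in $L^2$ of the line being used.

*Alternative (i).* On the ray $\lambda=\frac12ce^s$, the solution in S($\nu$) decays as $s\to\pm\infty$. It satisfies
$$\phi_{ss}=\Big[(e^s-1)^2\big(\tfrac12c^3e^s+\tfrac14\nu^2\big)+\tfrac12|c|\,\Delta\,e^s\Big]\phi .$$
Multiply by $\bar\phi$ and integrate. Since $\operatorname{Re}c^3>0$, we get $\operatorname{Re}\Delta<0$.

On the line $z=e^{i\beta}t$, equation (10) gives
$$\operatorname{Re}\Delta=\cos3\beta\int\Big(|y_t|^2+(t^2-r^2)^2|y|^2\Big)dt+2|c|\int(t+r)^2|y|^2dt>0,$$
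a contradiction.

*Alternative (ii).* Since $e^{-i\beta}b$ is real, Lemma 8(3) gives $\operatorname{Im}\Delta\ge0$. On the line $z=-b+t$, equation (10) gives
$$\operatorname{Im}\Delta=-\sin\beta\int\Big(|y_t|^2+t^2\big[t^2+4(|c|\cos\beta-r^2)\big]|y|^2\Big)dt<0,$$
a contradiction.

### Case 2: $-1<\nu\le0$ and $|\arg a|\le\pi/3$

Lemma 9 gives $E-a^2/4\in C(1,a)$. If $a\ge0$, this contradicts Lemma 8(2).

Otherwise put $\beta=-\arg a\in(0,\pi/3]$. Then $\operatorname{Im}\big(e^{-i\beta}(E-a^2/4)\big)<0$. This contradicts Lemma 8(3) with $b=0$ and $c=a/2$.

### Case 3: $-\frac12\le\nu\le0$, $a\neq0$ and $\theta=\arg(-a)\in[-\pi/3,\pi/3]$

Put $n=-\nu$, and write the solution in L as $\lambda^{-n/2}u$. On the rays $\lambda=\rho\omega^{\pm1}$, equation (8) gives
$$I_\pm:=\int_0^\infty\Big(\rho^{1-n}|u_\rho|^2+\rho^{-n}\big(4\rho^2-2a\omega^{\mp1}\rho+E\omega^{\pm1}\big)|u|^2\Big)d\rho=-\lim_{\rho\to0}\rho^{1-n}u_\rho\bar u. \tag{12}$$
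For $n=0$ we use only the imaginary part of (12), which converges.

By Lemma 8(1), $-E\in C(1,e^{i\theta})$. So $I_\pm$ is a combination, with strictly positive coefficients, of the unit vectors with arguments
$$0,\qquad \theta\mp2\pi/3,\qquad \mp\pi/3,\qquad \theta\mp\pi/3.$$
In particular $\operatorname{Im}I_+<0<\operatorname{Im}I_-$. For $n>0$ we have, more precisely,
$$\theta-2\pi/3<\arg I_+<0<\arg I_-<\theta+2\pi/3. \tag{13}$$

If $n>0$, then $u=c_0(1+O(\lambda))+c_1\lambda^n(1+O(\lambda))$ near $0$. So (12) gives $I_\pm=-n\bar c_0c_1e^{\pm2\pi in/3}$, and therefore
$$\arg I_--\arg I_++4\pi n/3\in2\pi\mathbb Z.$$
But by (13) and $n\le\frac12$, this number lies in $(0,2\pi)$.

If $n=0$, then $u=c_0+c_1\log\lambda+O(\lambda\log\lambda)$. Now (12) gives $\operatorname{Im}I_+-\operatorname{Im}I_-=\frac{4\pi}3|c_1|^2\ge0$, again a contradiction. ∎

## 5. A Dyson equation, and the proof of Theorem 1(b), (c)

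For $|\alpha|>\frac12$, one of the exponents $\mu$ falls below $-1$, and Lemma 8 no longer applies. We use a different source of positivity. Let $\mathbb H=\{\operatorname{Im}x<0\}$, and write $\eta=-\frac12\operatorname{Im}x$.

**Proposition 10.** For every real $n>0$ there is a holomorphic function $P=P_n$ on $\mathbb H$ such that $\operatorname{Im}P\ge0$,
$$2PP''-P'^2-4(P-x/2)P^2=-n^2, \tag{14}$$
and $P\sim-n(-2x)^{-1/2}$ in closed subsectors of $\mathbb H$.

*Proof.* Let $\mathcal P$ be the set of holomorphic functions $p$ on $\mathbb H$ that satisfy $\operatorname{Im}p\ge0$ and are bounded on each half-plane $\eta\ge\eta_0>0$. For $p\in\mathcal P$ and $x\in\mathbb H$, consider
$$L_{p,x}=-\partial_s^2-\tfrac12(x+s)+p(x+s)\qquad\text{on }L^2(\mathbb R).$$
The Airy operator $-\partial_s^2-s/2$ is self-adjoint and in the limit-point case at both ends. The remaining term is bounded, with imaginary part at least $\eta$. Hence $L_{p,x}$ is invertible and $\|L_{p,x}^{-1}\|\le1/\eta$.

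Let $g_{p,x}$ be the unique $L^2$ solution of $L_{p,x}g=\delta_0$, and put $G_p(x)=g_{p,x}(0)$. We shall solve
$$P=-n\,G_P. \tag{15}$$

*Estimates.* For $p=0$, the function $g_{0,x}$ is explicit in terms of Airy functions. In particular $G_0$ is a constant multiple of $\operatorname{Ai}(\zeta)\operatorname{Ai}(\bar\omega\zeta)$, with $\zeta=-2^{-1/3}x$. The Airy asymptotics give
$$|G_0|\le C(1+|x|)^{-1/2}\ \text{ on }\mathbb H,\qquad G_0\sim(-2x)^{-1/2}\ \text{ in closed subsectors.}$$

In general,
$$g_{p,x}=g_{0,x}-L_{p,x}^{-1}\big(p(x+\cdot)\,g_{0,x}\big),$$
which is a holomorphic $L^2$-valued function of $x$. Green's identity has no boundary terms in the limit-point case, and it gives
$$-\operatorname{Im}G_p=\int\big(\eta+\operatorname{Im}p(x+s)\big)|g_{p,x}|^2ds,$$
$$G_p-G_{\tilde p}=-\int(p-\tilde p)(x+s)\,g_{p,x}\,g_{\tilde p,x}\,ds .$$
Thus $G_p$ is holomorphic, $\operatorname{Im}G_p<0$, and $\|g_{0,x}\|^2\le|G_0|/\eta$. If $|p|,|\tilde p|\le M$ on the line $x+\mathbb R$, then
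$$|G_p(x)-G_{\tilde p}(x)|\le\frac{(1+M/\eta)^2}{\eta}\,|G_0(x)|\,\sup_{x+\mathbb R}|p-\tilde p|. \tag{16}$$
So the map $p\mapsto-nG_p$ preserves $\mathcal P$.

*The fixed point.* Put $p_0=0$ and $p_{j+1}=-nG_{p_j}$. Choose $\eta_0\ge4$ so that $n|G_0|\le\frac12$ for $\eta\ge\eta_0$. By (16), on this half-plane the iteration preserves the bound $|p|\le1$ and contracts the supremum norm. Hence $p_j$ converges uniformly there.

All the $p_j$ map $\mathbb H$ into the closed upper half-plane. By the theorems of Vitali and Hurwitz, applied to $1/(p_j+i)$, they converge on all of $\mathbb H$ to a holomorphic $P$ with $\operatorname{Im}P\ge0$.

For $\eta\ge\eta_0$, (15) holds, and (16) gives $P=-nG_0(1+O(1/\eta))$. This proves the asymptotic formula.

*The differential equation.* On a horizontal line with $\eta\ge\eta_0$, $G_P$ is the diagonal of the Green function of $-\partial^2+U$, where $U=P-x/2$. It is therefore a product of two solutions of $\psi''=U\psi$ with Wronskian $1$. Any such product $G$ satisfies
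$$2GG''-G'^2-4UG^2=-1.$$
This gives (14) on the line, and hence on $\mathbb H$. ∎

**Lemma 11.** Two solutions of (1) that are asymptotic to $\sqrt{-x/2}$ in closed subsectors of $\mathbb H$ coincide.

*Proof.* Their difference satisfies $d''=-2x(1+o(1))d$. By Lemma 6, $|d|\le Ce^{-c|x|^{3/2}}$ on the ray $\arg(-x)=\pi/12$.

Translate the sector $\pi/12\le\arg(-x)\le11\pi/12$ far along this ray, so that $d/x$ is bounded and holomorphic on it. Map it to a half-plane by the power $6/5$. The resulting bounded function $F$ satisfies $\log|F(t)|\le C-c|t|^{5/4}$ on a boundary ray. Hence $\int\log|F|\,(1+t^2)^{-1}dt=-\infty$, which forces $F\equiv0$. ∎

### Location of the poles

A direct computation from (14) shows that, for $\nu=\pm n$, the function $q=(P'-\nu)/(2P)$ satisfies $q'+q^2+x/2=P$. Together with $P'=2Pq+\nu$, this shows that $q$ solves (1) with $\alpha=\nu-\frac12$.

Cauchy's estimate gives $P'\to0$ in closed subsectors of $\mathbb H$. So Lemma 11 yields
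$$T_{n-1/2}=\frac{P_n'-n}{2P_n},\qquad T_{n+1/2}=-\frac{P_n'+n}{2P_n}. \tag{17}$$
In particular $P_n$ is meromorphic on $\mathbb C$. For $\alpha>\frac12$ we obtain
$$P_{\alpha\pm1/2}=\pm T_\alpha'+T_\alpha^2+x/2 .$$
Every pole of $T_\alpha$ is thus a double pole of one of these two functions.

Both functions are holomorphic on $\mathbb H$. Neither has a double pole on $\mathbb R$, because near such a pole its imaginary part would take both signs in $\mathbb H$. Hence all poles of $T_\alpha$ lie in $\operatorname{Im}x>0$.

### Infinitely many poles in $\Xi_2$

Let $\alpha=n+\frac12$ with $n>0$, and put $\gamma=n-\frac12$, $q=T_\gamma$ and $P=P_n$. By (17), $T_\alpha=-q-n/P$. So it suffices to find infinitely many zeros of $P$ in $\Xi_2$ at which $q$ is finite.

Put $\tilde q(x)=\overline{q(\bar x)}$ and $\tilde P(x)=\overline{P(\bar x)}$. By Fact A, uniformly on $\overline{\Xi_2}$,
$$\tilde q=\sqrt{-x/2}+\frac{\gamma}{2x}+O(|x|^{-5/2}),\qquad \tilde P\sim-n(-2x)^{-1/2}.$$

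The difference $d=q-\tilde q$ is not identically zero. Otherwise $P=\tilde P$ would be a real entire function with $\operatorname{Im}P\ge0$ on $\mathbb H$. Such a function is affine, contrary to the asymptotics of $P$.

We have $d''=(6\tilde q^2+x)d+6\tilde qd^2+2d^3$. Put
$$\xi=\tfrac{2\sqrt2}3(-x)^{3/2},\qquad Z=\xi^ne^{-\xi},\qquad d=(-x)^{-1/4}\xi^\gamma e^{-\xi}\,v .$$
Then $\overline{\Xi_2}$ becomes the quadrant $-\pi/2\le\arg\xi\le0$, and
$$v_{\xi\xi}-2(1-\gamma/\xi)v_\xi=F(\xi,v):=O(\xi^{-2})\,v+O(Z/\xi)\,v^2+O(Z^2/\xi^2)\,v^3 .$$

On the positive $\xi$-axis, $d$ decays exponentially by Lemma 6. There the equation is therefore a linear one with an integrable perturbation, and $v$ tends to a limit $C\ne0$. Thus $v$ solves the Volterra equation
$$v(\xi)=C+\int_\xi^{\xi+\infty}k(\xi,\sigma)F(\sigma,v(\sigma))\,d\sigma,\qquad k(\xi,\sigma)=\int_\xi^\sigma e^{-2(\sigma-t)}(\sigma/t)^{2\gamma}dt .$$
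The kernel $k$ is bounded on horizontal rays in the quadrant, for large $|\xi|$.

Fix $M$, and consider the part of the quadrant where $|Z|\le M$ and $|\xi|\ge R$. For large $R$, we have $|Z(\xi+s)|\le|Z(\xi)|e^{-s/2}$ there for all $s\ge0$. So the region is invariant under translation to the right, and the Volterra map is a contraction on $|v-C|\le1$. Its fixed point continues $v$ to this region, with $v=C+O(1/\xi)$ and $v_\xi=O(1/\xi)$.

Since $P-\tilde P=d'+2\tilde qd+d^2$, it follows that in this region
$$P/\tilde P=1+C'Z+o(1),$$
with $C'\ne0$ independent of $M$. Take $M=3/|C'|$. The function $1+C'Z$ has zeros $\xi_j$ with $\operatorname{Im}\xi_j\to-\infty$ and $\operatorname{Re}\xi_j=n\log|\xi_j|+O(1)$. Rouché's theorem on the unit discs about the $\xi_j$ gives the required zeros of $P$.

This proves Theorem 1(b). Part (c) follows from the symmetry $T_{-\alpha}(x)=-\overline{\omega\,T_\alpha(\omega\bar x)}$. ∎

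## 6. Proofs of the corollaries

**Corollary 4.** The only rational solution with $\alpha=0$ is $q=0$, so assume that $q$ is transcendental. Call $\Gamma_k$ an *axis* if $k$ is odd and (I) holds on it, or if $k$ is even and (D) holds on it. Fact A has three consequences.

- If $q$ is truncated along $\Gamma_k$, then either $\Gamma_k$ is an axis or both $\Gamma_{k\pm1}$ are. So $q$ has at least two axes.
- If $\Xi_k$ contains finitely many poles, then one of its boundary rays is an axis.
- Adjacent rays cannot both be axes, since (I) and (D) would then both hold between them.

It therefore suffices to show that, for any two axes, $q$ has no pole within angle $\pi/3$ of either. Rotations and $q\mapsto-q$ reduce this to three configurations.

For the axes $\Gamma_3,\Gamma_5$, the proof of Theorem 1(a) applies, since it used only $q^2\sim-x/2$ on these two rays. For $\Gamma_0,\Gamma_2$, apply Theorem 3. For $\Gamma_0,\Gamma_3$, apply Theorem 2. ∎

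**Corollary 5.** By Deaño's asymptotics, $-q_n=T_{1/2-n}$. For $n\ge2$, Theorem 1(c) puts the poles of $q_n$ in $-\pi/3<\arg x<2\pi/3$. Since $q_n$ is real on $\mathbb R$, they lie in $|\arg x|<\pi/3$.

The zeros of $\tau_1$ are positive. A zero of $\tau_n$ that is not a zero of $\tau_{n-1}$ is a pole of $q_n$. Induction on $n$ completes the proof. ∎

## 7. Two complements

### A short proof of Dubrovin's conjecture

The method of Section 4 also recovers the theorem of [CHT] that the tritronquée solution of $y''=6y^2-z$ has no poles in $|\arg z|<4\pi/5$.

Let $S_k=\{|\arg\lambda-2\pi k/5|<\pi/5\}$. Masoero [Ma] proved that if $a$ is a pole, then for some $E$ the equation $\phi''=(4\lambda^3-2a\lambda+E)\phi$ has one nonzero solution decaying in $S_1$ and $S_{-2}$, and another decaying in $S_{-1}$ and $S_2$.

Suppose $|\arg a|<4\pi/5$. After conjugating, $a=6c^2$ with $0\le\arg c<2\pi/5$. Write the potential as $4(\lambda+c)^3-12c(\lambda+c)^2+\Lambda$. For a solution that decays at both ends of the line $\lambda=-c+e^{i\theta}t$, normalized in $L^2$, Green's identity gives
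$$\operatorname{Im}(e^{-3i\theta}\Lambda)=\sin5\theta\int|\phi_t|^2dt+12\operatorname{Im}(ce^{-i\theta})\int t^2|\phi|^2dt .$$
Choose $\theta\in(\pi/3,2\pi/5)$ with $\theta>\arg c$. The first solution decays on this line, and the right side is negative. The second solution decays on the line with angle $\theta-2\pi/3$, and there the right side is positive. The left side is the same for both angles, a contradiction. ∎

### Monotonicity of the Airy solutions

Put $b_n(t)=-2^{1/3}q_{n+1}(-2^{1/3}t)$ for $n\ge0$. It was conjectured in [CLV] that $0<b_n'<1/(2\sqrt t)$ for $t>0$, and in [Cl] that $q_{n+1}<q_n$ for $x\le0$. The lower bound on $b_n'$ and the second conjecture were proved for large $n$ in [BBDY].

**Proposition 12.** Both conjectures hold for all $n$.

*Proof.* Fix $t\ge0$. By [CLV], $b_n>0$, and there are functions $a_0=0$ and $a_n>0$ (for $n\ge1$) with
$$a_n+a_{n+1}=b_n^2-t,\qquad a_n(b_n+b_{n-1})=n,\qquad b_n'=a_{n+1}-a_n .$$
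Hence $a_n\le\min(b_n,b_{n-1})^2$ and $a_n\le n^{2/3}$. It follows that $u_n:=b_nb_n'=O(n)$.

Put $c_n=a_n/(b_n+b_{n-1})$. Differentiating the first two relations gives
$$\Big(2+\frac{c_n+c_{n+1}}{b_n}\Big)u_n+\frac{c_n}{b_{n-1}}u_{n-1}+\frac{c_{n+1}}{b_{n+1}}u_{n+1}=1,$$
where the terms with $c_0$ are absent. Both off-diagonal coefficients are at most $\frac12$, and the second is strictly smaller than $\frac12$. Thus
$$|u_n|\le\tfrac12+\tfrac14\big(|u_{n-1}|+|u_{n+1}|\big).$$
Iterating this inequality and using $u_n=O(n)$ gives $|u_n|\le1$. The equation then gives $u_n>0$ for all $n$, and in turn $u_n<\frac12$.

Since $b_n>\sqrt t$, the first conjecture follows. The second follows from $b_{n+1}^2-b_n^2=b_{n+1}'+b_n'>0$. ∎
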